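\documentclass[11pt]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}


\begin{document}

\title[How far can an extension be from having a normal integral basis?]{How far can a Galois extension be from having a normal integral basis?}
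\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in every Galois extension $L/K$ of $p$-adic fields, with group $G$ and arbitrary ramification, $\OO_L$ has a free $\Z_p[G]$-submodule of index less than $p^{3[L:\Q_p]/(p-1)}$. The exponent is optimal up to the factor $3$. We also obtain a sharp bound for the size of the associated order of any Galois number field, and the exact asymptotic behaviour of the minimal index of a free $\OO_K[G]$-submodule along the abelian extensions of any $K$.
\end{abstract}

\maketitle

\section{Introduction}
Fix a prime $p$ and a Galois extension $L/K$ of $p$-adic fields (finite extensions of $\Q_p$), and put $G=\Gal(L/K)$. A $p$-adic field $F$ has valuation ring $\OO_F$, maximal ideal $\mm_F=(\pi_F)$, absolute ramification index $e_F$ and absolute residue degree $f_F$. We use a single valuation $v_p$ on $\overline{\Q}_p$, with $v_p(p)=1$. The valuation of the different $\mathfrak D_{F/F_0}$ is denoted by $d_{F/F_0}$, and $d_F$ stands for $d_{F/\Q_p}$.

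By a theorem of Noether, $\OO_L$ is a free $\OO_K[G]$-module exactly when $L/K$ is tame. For wild extensions one traditionally replaces the group ring by the \textbf{associated order}
\[
\mathfrak A_{L/K}=\{\xi\in K[G] : \xi\OO_L\subseteq\OO_L\},
\]
but $\OO_L$ need not be free over this ring either, and both objects have been determined only for special families of extensions. Del Corso, Ferri and Lombardo \cite{DFL} proposed to measure the failure of Noether's theorem by the \textbf{minimal index}
\[
m(L/K)=\min_{\alpha\in\OO_L}\,[\OO_L:\OO_K[G]\alpha].
\]
This is a multiple of $[\mathfrak A_{L/K}:\OO_K[G]]$, and the two agree if and only if $\OO_L$ is free over $\mathfrak A_{L/K}$ \cite[Proposition 3.3]{DFL}. Its value is known for weakly ramified extensions \cite{Johnston}, for extensions of degree $p$, and for absolutely abelian $L$ when $p$ is odd \cite[Theorems 1.5 and 1.6]{DFL}. For arbitrary extensions there is the following estimate.

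\begin{theorem}[{\cite[Theorem 1.4]{DFL}}]\label{thm:DFL}
One always has
\[
v_p(m(L/K))\leq f_L(e_{L/K}-1)+\tfrac12[L:\Q_p]\cdot v_p(|G|).
\]
\end{theorem}

In the global setting, Johnston and Torzewski \cite[Theorem 1.1]{JT} show that every full $\Z[G]$-lattice in $\Q[G]^k$ has a free sublattice of index dividing $i\cdot|G|^{\lceil 3|G|/2\rceil k}$, where $i$ is independent of the lattice and can be chosen prime to $|G|$. Both results are proved by passing through a maximal order, and in both the exponent of $p$ contains the factor $v_p(|G|)$. For general lattices this factor is unavoidable. Indeed, if $G$ is elementary abelian, every free submodule of the maximal order of $\Q_p[G]$ has index at least $p^{|G|(v_p(|G|)-1)/2}$.

Our main result says that rings of integers are much closer to being free than general lattices are, whatever the group and the ramification. It is proved in Section \ref{sec:general}.

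\begin{theorem}\label{thm:main}
Let $L/K$ be any Galois extension of $p$-adic fields. Every fractional ideal $I$ of $L$ contains a free $\Z_p[G]$-submodule $X$ with
\[
v_p[I:X]<\frac{3\,[L:\Q_p]}{p-1}.
\]
In particular, $v_p(m(L/\Q_p))<3[L:\Q_p]/(p-1)$ for every Galois extension $L$ of $\Q_p$.
\end{theorem}

Over $\OO_K[G]$ the answer depends on the ground field, through the constant
\[
c_K=\frac{d_K}{2}+\frac1{p-1}.
\]
In Section \ref{sec:abelian} we find the true size of $m(L/K)$ for all highly ramified abelian extensions.

\begin{theorem}\label{thm:abelian}
Fix a $p$-adic field $K$. Every abelian extension $L/K$ satisfies
\[
v_p(m(L/K))\leq [L:\Q_p]\Big(c_K+\frac{2}{(p-1)e_K}\Big).
\]
Moreover, as $L$ runs through the abelian extensions of $K$,
\[
\lim_{e_{L/K}\to\infty}\frac{v_p(m(L/K))}{[L:\Q_p]}=c_K .
\]
\end{theorem}

Taking $K=\Q_p$, we see that the constant $3$ in Theorem \ref{thm:main} cannot be replaced by any number smaller than $1$. For absolutely abelian $L$ and odd $p$ the limit can be extracted from \cite[Theorem 1.5]{DFL}, which rests on Lettl's theorem \cite{Lettl} that $\OO_L$ is then free over $\mathfrak A_{L/K}$. Freeness fails for general abelian extensions, for instance in Lubin--Tate towers \cite{Byott}, and our proof does not use it.

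Section \ref{sec:global} deals with number fields, for which the associated order is defined in the same way.

\begin{theorem}\label{thm:global}
Let $L/K$ be a Galois extension of number fields with group $G$, and let $S$ be the set of rational primes lying below a prime that is wildly ramified in $L/K$.
\begin{enumerate}
\item $\OO_L$ contains a locally free $\Z[G]$-submodule whose index divides $\prod_{p\in S}p^{\lfloor 3[L:\Q]/(p-1)\rfloor}$. The greatest common divisor of the finite indices of its free $\Z[G]$-submodules divides the same number.
\item If $K=\Q$ and the prime $p$ has ramification index $e$ in $L$, then
\[
v_p[\mathfrak A_{L/\Q}:\Z[G]]\leq\frac{[L:\Q]}{e}\Big\lfloor\frac{e-1}{p-1}\Big\rfloor .
\]
Equality holds whenever $L/\Q$ is abelian and $p$ is odd.
\end{enumerate}
\end{theorem}

Thus, at odd primes, the orders described by Leopoldt \cite{Leopoldt} have the largest possible index among the associated orders of all Galois number fields with the same degree and ramification index.

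Finally, in Section \ref{sec:arbitrary} we treat the $\OO_K[G]$-structure with no assumption on $K$ or $G$.

\begin{theorem}\label{thm:arbitrary}
Put $C_K=[K:\Q_p]\,c_K+f_K$. For every Galois extension $L/K$ of $p$-adic fields there are an integer $k\geq1$ and a free $\OO_K[G]$-submodule $X$ of $\OO_L^{\,k}$ with $v_p[\OO_L^{\,k}:X]\leq k\,C_K[L:\Q_p]$. Consequently
\[
v_p[\mathfrak A_{L/K}:\OO_K[G]]\leq C_K[L:\Q_p],
\]
and the same bound holds for $v_p(m(L/K))$ whenever $\OO_L$ is free over $\mathfrak A_{L/K}$.
\end{theorem}

\begin{remark}
By Theorems \ref{thm:main} and \ref{thm:abelian}, one can take $k=1$ (with another constant) if $K=\Q_p$ or if $G$ is abelian. We do not know whether this is possible in general.
\end{remark}

It is classical to exponentiate a small free submodule of $\OO_L$ in order to obtain a cohomologically trivial group of units; see for example \cite{Chinburg}. We go in the opposite direction. After an unramified twist the \emph{whole} group of principal units is cohomologically trivial, and its logarithm is a free lattice that contains a large ideal. The cohomological triviality is not new. It goes back to Mazur \cite{Mazur} and Lubin--Rosen \cite{LR}, and for arbitrary $G$ it can be found in \cite{BC} and at the end of \cite[\S3]{EN}. The estimates of Section \ref{sec:abelian} are in the spirit of the work of Tate \cite{Tate} and Sen \cite{Sen} on $\Z_p$-extensions.

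\section{Preliminaries}
Throughout we write $n=[L:K]$ and $r=[K:\Q_p]$, so that $[L:\Q_p]=nr$. Unadorned tensor products are over $\Z_p$. For a subspace $V$ of a $p$-adic field and a real number $s$ we put $V_{\geq s}=\{x\in V: v_p(x)\geq s\}$, and similarly for $V_{>s}$.

\subsection{Preliminaries on indices}
Let $E$ be a $p$-adic field. For full $\OO_E$-lattices $X,Y$ in the same $E$-vector space, put
\[
\ell(X:Y)=\ell_E(X:Y)=v_p(\det\varphi),
\]
where $\varphi$ is any linear map with $\varphi(X)=Y$. This quantity is additive in chains and unchanged by extension of scalars. Restriction of scalars to a subfield $E_0$ multiplies it by $[E:E_0]$. In particular $v_p[X:Y]=[E:\Q_p]\,\ell(X:Y)$ if $Y\subseteq X$. Writing $X^*=\Hom_{\OO_E}(X,\OO_E)$, we have $\ell(X:Y)=\ell(Y^*:X^*)$.

We say that an $\OO_E[G]$-lattice $M$ has \emph{rank} $k$ if $EM\cong E[G]^k$. For $\alpha_1,\dots,\alpha_k\in M$, let $\Phi_M(\alpha_1,\dots,\alpha_k)$ be the determinant of the $kn$ vectors $g\alpha_i$ with respect to a fixed $\OO_E$-basis of $M$. This is a non-zero polynomial of degree $kn$ in the coordinates of the $\alpha_i$.

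\begin{definition}
We denote by $\mu(M)$ the least valuation of a value of $\Phi_M$, and by $\lambda(M)$ the least valuation of a coefficient of $\Phi_M$.
\end{definition}

So $\mu(M)$ is the minimum of $\ell(M:X)$ over the full free sublattices $X$ of $M$. If $\OO_L$ is regarded as an $\OO_K[G]$-lattice, then $v_p(m(L/K))=r\mu(\OO_L)$.

\begin{lemma}\label{lem:generic}
Let $M$ have rank $k$, and let $q$ be the order of the residue field of $E$.
\begin{enumerate}
\item $\lambda(M)$ is unchanged by extension of scalars. We have $\lambda(M)\leq\mu(M)$, with equality if $q>kn$.
\item $\mu(M)\leq\lambda(M)+\dfrac{kn}{e_E(q-1)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) holds because a non-zero polynomial of degree less than $q$ over $\mathbb F_q$ takes a non-zero value.

For (2) we follow P\'olya's classical treatment of integer-valued polynomials. Let $s_0=0,s_1,\dots,s_{q-1}$ represent the residue field. If $i=\sum i_jq^j$ in base $q$, put $a_i=\sum s_{i_j}\pi_E^j$. Then $\pi_E^j$ divides $a_i-a_{i'}$ if and only if $q^j$ divides $i-i'$. Let $h_i(x)=\prod_{j<i}(x-a_j)$. We have
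\[
v_p(h_i(a_i))=\frac1{e_E}\sum_{j\geq1}\Big\lfloor \frac i{q^j}\Big\rfloor\leq\frac{i}{e_E(q-1)}.
\]
The ratio $h_i(a_{i'})/h_i(a_i)$ vanishes for $i'<i$. It is integral for all $i'$, since $i$ consecutive integers include at least $\lfloor i/q^j\rfloor$ multiples of $q^j$.

Write $\Phi_M=\sum c_{\mathbf i}\prod_\nu h_{i_\nu}(x_\nu)$, the sum being over multi-indices with $|\mathbf i|\leq kn$. As the $h_i$ are monic, $\min v_p(c_{\mathbf i})=\lambda(M)$. Evaluating at the points $(a_{i_\nu})_\nu$, we find by induction on $|\mathbf i|$ that each $c_{\mathbf i}\prod_\nu h_{i_\nu}(a_{i_\nu})$ has valuation at least $\mu(M)$. This gives (2).
\end{proof}

We shall compare the $\Z_p[G]$- and $\OO_K[G]$-structures of $\OO_L$ as follows. Let $E$ contain all the conjugates of $K$, let $\iota$ run over the $r$ embeddings $K\to E$, and put
\begin{equation}\label{eq:N}
M_\iota=\OO_E\otimes_{\iota,\OO_K}\OO_L,\qquad N=\OO_E\otimes\OO_L\ \subseteq\ \widetilde N=\bigoplus_\iota M_\iota .
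\end{equation}
Thus $\widetilde N=\mathfrak SN$, where $\mathfrak S=\prod_\iota\OO_E$ is the maximal order of $E\otimes K$.

\begin{lemma}\label{lem:slots}
If $a\in E$ has valuation $d_K$, then $a\widetilde N\subseteq N$ and $\ell(\widetilde N:N)=\ell(N:a\widetilde N)=\frac12nr\,d_K$.
\end{lemma}
\begin{proof}
Comparing discriminants gives $\ell(\mathfrak S:\OO_E\otimes\OO_K)=\frac12r\,d_K$, and $\OO_L$ is $\OO_K$-free of rank $n$. This proves both equalities. Write $\OO_K=\Z_p[x]$ and let $f$ be the minimal polynomial of $x$. Evaluating $f(X)/(X-\iota x)\in\OO_E[X]$ at $1\otimes x$ gives an element of $\OO_E\otimes\OO_K$ whose only non-zero component is $f'(\iota x)$, of valuation $d_K$. Hence $a\mathfrak S\subseteq\OO_E\otimes\OO_K$.
\end{proof}

\subsection{Preliminaries on ramification}
The next lemma is a uniform version of estimates of Tate \cite[\S3]{Tate}.

\begin{lemma}\label{lem:ram}
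Fix $K$, and let $F$ run through abelian extensions of $K$ with $e_{F/K}\to\infty$.
\begin{enumerate}
\item For every fixed finite extension $K'/K$ we have $d_{FK'/F}\to0$.
\item If the extensions $F/K$ are cyclic, and $t$ denotes the largest lower ramification jump, then $t/e_F\to1/(p-1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Gamma=\Gal(F/K)$. By local class field theory \cite[XV, \S2]{Serre}, $\Gamma^0$ is the image of $\OO_K^\times$, and $\Gamma^w$ is the image of $1+\mm_K^{\lceil w\rceil}$ for $w>0$. Hence $|\Gamma^w|\to\infty$ for every fixed $w$.

(1) We may assume that $K'/K$ is Galois. Let $w_0\geq0$ bound its upper jumps. For $w>w_0$ the group $\Gal(FK'/K)^w$ maps isomorphically onto $\Gamma^w$. Comparing the formula $e_Kd_{F/K}=\int_{-1}^\infty(1-|\Gamma^w|^{-1})\,dw$ with the corresponding one for $FK'/K$, we get $e_Kd_{FK'/F}\leq(w_0+1)/|\Gamma^{w_0}|$, which tends to $0$.

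(2) The largest upper jump $u$ tends to infinity. For $w>e_K/(p-1)$ we have $\Gamma^{w+e_K}=(\Gamma^w)^p$. Since $\Gamma$ is cyclic, $|\Gamma^w|=p^i$ for all such $w$ in the interval $(u-ie_K,\,u-(i-1)e_K]$. Therefore
\[
\frac t{e_F}=\frac1{e_K}\int_0^u\frac{dw}{|\Gamma^w|}\geq\sum_{i\geq1}p^{-i}-o(1).
\]
The opposite inequality $t\leq e_F/(p-1)$ always holds \cite[IV, \S2, Exercise 3]{Serre}.
\end{proof}

\section{General results}\label{sec:general}

\subsection{A free lattice of logarithms}
Choose a prime $p'$ not dividing $p(p-1)[L:\Q_p]$. Let $Q/\Q_p$ be the unramified extension of degree $p'$, and let $\Delta$ be its Galois group. Put $R=\Z_p[\zeta_{p'}]$ and fix a non-trivial character $\eta\colon\Delta\to R^\times$. For a $\Z_p[\Delta]$-module $A$, let $A^\eta$ be the $\eta$-eigenspace of $R\otimes A$. The functor $A\mapsto A^\eta$ is exact, and it kills modules with trivial action. As $\OO_Q\cong\Z_p[\Delta]$, the $R$-module $\OO_Q^\eta$ is free of rank one, and we fix a generator.

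Let $F$ be a $p$-adic field of degree prime to $p'$. Then $\widetilde F=F\otimes Q$ is a field, unramified over $F$, and our generator identifies $(\mm_{\widetilde F}^{\,j})^\eta$ with $R\otimes\mm_F^j$ for all $j$. For $j\geq 1$ put
\[
U_F^j=(1+\mm_{\widetilde F}^{\,j})^\eta,\qquad P_F=\log U_F^1\ \subseteq\ R\otimes F .
\]
These objects are functorial for isomorphisms of fields, and so are the usual identifications
\begin{equation}\label{eq:graded}
U_F^j/U_F^{j+1}\cong R\otimes(\mm_F^j/\mm_F^{j+1}).
\end{equation}

\begin{proposition}\label{prop:log}
Let $H$ be a group of automorphisms of $F$ over $\Q_p$.
\begin{enumerate}
\item The logarithm is injective on $U_F^1$. In particular $(P_F)^H=P_{F^H}$.
\item For $j\geq e_F/(p-1)$ we have $\log U_F^j=R\otimes\mm_F^j$ and $\ell(P_F:R\otimes\mm_F^j)=f_F(j-1)$.
\item $P_F$ is a free $R[H]$-module.
\end{enumerate}
\end{proposition}
\begin{proof}
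(1) The kernel of the logarithm on $1+\mm_{\widetilde F}$ is a cyclic $p$-group. Its automorphism group has order prime to $p'$, so $\Delta$ acts trivially on it and its $\eta$-part vanishes.

(2) The logarithm maps $U_F^j$ into $R\otimes\mm_F^j$, and it maps $U_F^{j+1}$ onto $R\otimes\mm_F^{j+1}$ because $j+1>e_F/(p-1)$. By (1) the induced map between the two quotients is injective. By \eqref{eq:graded} these quotients have the same finite order, so the map is bijective. The value of the index also follows from \eqref{eq:graded}.

(3) Let $S$ be a Sylow $p$-subgroup of $H$. The valuation sequence and Hilbert's Theorem 90 give exact sequences
\[
\Z\longrightarrow H^1(S,\OO_{\widetilde F}^\times)\longrightarrow0,\qquad
0\longrightarrow H^2(S,\OO_{\widetilde F}^\times)\longrightarrow H^2(S,\widetilde F^\times).
\]
They are $\Delta$-equivariant, since $\Delta$ commutes with $S$. Now $\Delta$ acts trivially on $\Z$. It also acts trivially on $H^2(S,\widetilde F^\times)$, because this group embeds in the Brauer group of $\widetilde F^S$ and automorphisms of a $p$-adic field preserve the Hasse invariant. As $1+\mm_{\widetilde F}$ has index prime to $p$ in $\OO_{\widetilde F}^\times$, we conclude that
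\[
H^i(S,U_F^1)=H^i(S,\OO_{\widetilde F}^\times)^\eta=0\qquad(i=1,2).
\]
So $P_F$ is a lattice whose $S$-cohomology vanishes in two consecutive degrees. By \cite[IX, \S\S4--5]{Serre} it is projective over $R[S]$, and hence over $R[H]$. By the normal basis theorem it spans a free module over $R[1/p][H]$. Two projective $R[H]$-lattices that become isomorphic after inverting $p$ are isomorphic, by a theorem of Swan \cite[Theorem 32.1]{CR}. Therefore $P_F$ is free.
\end{proof}

\subsection{Free lattices containing a given ideal}
Every fractional ideal of $L$ can be moved inside $P_L$ by a power of $\pi_K$. A tame twist allows us to do this more economically.

\begin{proposition}\label{prop:over}
For every fractional ideal $I$ of $L$ there is a free $R[G]$-lattice $P$ in $R\otimes L$ that contains $R\otimes I$ and satisfies
\[
\ell(P:R\otimes I)<\frac{nr}{p-1}\Big(1+\frac1{e_K}\Big).
\]
For $I=\OO_L$ one can achieve $\ell(P:R\otimes\OO_L)=f_L\big\lfloor\frac{e_L-1}{p-1}\big\rfloor<\frac{nr}{p-1}$.
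\end{proposition}
\begin{proof}
Let $\Theta\subset\Z_p^\times$ be the group of $(p-1)$-th roots of unity. The ring $A=L[\varpi]/(\varpi^{p-1}-\pi_K)$ is a Galois algebra over $K$ with group $G\times\Theta$. It is a product of fields $F$ of degree prime to $p'$, which this group permutes transitively. Hence $P_A=\prod_FP_F$ is induced from the stabiliser of one factor, and it is free over $R[G\times\Theta]$ by Proposition \ref{prop:log}(3). Put $A_{\geq s}=\prod_F F_{\geq s}$ and $A_{>s}=\prod_F F_{>s}$.

The element $\varpi$ has valuation $w=1/((p-1)e_K)$ in every factor. Let $b=v_p(I)$, and let $i$ be the least integer such that $b'=b+iw$ is at least $1/(p-1)$. The subspace $\varpi^iL$ of $A$ is an eigenspace for $\Theta$, so
\[
P=\varpi^{-i}\big(P_A\cap(R\otimes\varpi^iL)\big)
\]
is a free $R[G]$-lattice in $R\otimes L$.

By Proposition \ref{prop:log}(2) and \eqref{eq:graded}, $P_A$ contains $R\otimes A_{\geq b'}$, and the quotient has a $\Theta$-stable filtration with graded pieces $R\otimes(A_{\geq s}/A_{>s})$ for $0<s<b'$. Taking $\Theta$-eigenspaces is exact, and $A_{\geq s}\cap\varpi^iL=\varpi^iL_{\geq s-iw}$. It follows that $P\supseteq R\otimes I$, and that each $s\in v_p(L^\times)$ with $b-b'<s<b$ contributes $f_L$ to the index. Thus
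\[
\ell(P:R\otimes I)=f_L(\lceil e_Lb'\rceil-1)<nr\,b'.
\]
In general $b'<\frac1{p-1}+w$, and if $b=0$ then $b'=\frac1{p-1}$. Both claims follow.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Regard $I$ as a $\Z_p[G]$-lattice of rank $r$. The trace form identifies $I^*$ with the fractional ideal $I^{-1}\mathfrak D_{L/\Q_p}^{-1}$. Let $P\supseteq R\otimes I^*$ be given by Proposition \ref{prop:over}. Then $P^*$ is a free sublattice of $R\otimes I$ with $\ell(R\otimes I:P^*)=\ell(P:R\otimes I^*)$, so Lemma \ref{lem:generic}(1) gives
\begin{equation}\label{eq:lambda}
\lambda(I)=\lambda(R\otimes I)<\frac{nr}{p-1}\Big(1+\frac1{e_K}\Big).
\end{equation}
By Lemma \ref{lem:generic}(2), applied with $E=\Q_p$, we obtain
\[
\mu(I)<\frac{nr}{p-1}\Big(2+\frac1{e_K}\Big)\leq\frac{3nr}{p-1}.
\]
This proves Theorem \ref{thm:main}.\qed

\medskip
The construction has another consequence. Maranda's theorem \cite[Theorem 30.14]{CR} recovers a general $\Z_p[G]$-lattice from its reduction modulo $p|G|$. For $\OO_L$ the reduction modulo $p$ suffices, provided that one remembers the multiplication.

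\begin{corollary}
Let $L_1/K_1$ and $L_2/K_2$ be Galois extensions of $p$-adic fields with group $G$. If the rings $\OO_{L_1}/(p)$ and $\OO_{L_2}/(p)$ are $G$-equivariantly isomorphic, then $\OO_{L_1}\cong\OO_{L_2}$ as $\Z_p[G]$-modules.
\end{corollary}
\begin{proof}
The two fields have the same degree, so $P_{L_1}$ and $P_{L_2}$ are free of the same rank. By Proposition \ref{prop:log}, $P_{L_i}/(R\otimes p\OO_{L_i})$ is the $\eta$-part of the Sylow $p$-subgroup of $(\OO_{L_i}/(p)\otimes\OO_Q)^\times$, which does not depend on $i$. Schanuel's lemma and the Krull--Schmidt theorem give $R\otimes\OO_{L_1}\cong R\otimes\OO_{L_2}$. We conclude by restricting scalars to $\Z_p[G]$ and applying Krull--Schmidt again.
\end{proof}

\section{The case when the Galois group is abelian}\label{sec:abelian}
In this section $G$ is abelian, and $E$ contains $R$, the conjugates of $K$ and the $n$-th roots of unity. For a character $\chi$ of $G$, let $e_\chi\in E[G]$ be its idempotent. An $\OO_E[G]$-lattice $M$ has a projection $e_\chi M$ and an eigenlattice $M^\chi=M\cap e_\chi EM$. The dual of $M^\chi$ is $e_{\chi^{-1}}M^*$.

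\subsection{The upper bound}
We start by expressing $\lambda$ in terms of characters. The formula is a version of Fr\"ohlich's module defect \cite{Frohlich}, which was applied to wild abelian extensions by Burns \cite{Burns}.

\begin{lemma}\label{lem:defect}
Let $M$ have rank $k$ and let $P$ be any full free lattice in $EM$. Then
\[
\lambda(M)=\ell(M:P)-\sum_\chi\ell(e_\chi M:e_\chi P).
\]
\end{lemma}
\begin{proof}
The determinant of a $G$-automorphism is the product of its determinants on the eigenspaces, so the right-hand side does not depend on $P$. Both sides are unchanged by extension of scalars, so we may assume that the residue field is large and $\lambda(M)=\mu(M)$. For $P\subseteq M$ all the terms of the sum are non-negative, so it suffices to find such a $P$ for which they all vanish. For each $\chi$, the condition that $e_\chi\alpha_1,\dots,e_\chi\alpha_k$ generate $e_\chi M$ is a non-empty Zariski open condition on the reduction of $(\alpha_i)\in M^k$. Over a large residue field these conditions can be met simultaneously.
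\end{proof}

Let $\lambda_K$ and $\mu_K$ be the invariants of the $\OO_K[G]$-lattice $\OO_L$, and let $N\subseteq\widetilde N$ be as in \eqref{eq:N}. We have $\lambda(M_\iota)=\lambda_K$ for all $\iota$, and Lemma \ref{lem:defect} shows that $\lambda$ is additive on direct sums. Applying that lemma to $N$ and $\widetilde N$ with the same $P$, and using Lemma \ref{lem:slots}, we get
\begin{equation}\label{eq:compare}
r\lambda_K=\lambda(N)+\tfrac12nr\,d_K-\sum_\chi\gamma_\chi,\qquad
\gamma_\chi=\ell(e_\chi\widetilde N:e_\chi N)\in[0,\,r\,d_K].
\end{equation}
Now \eqref{eq:lambda} bounds $\lambda(N)$, and Lemma \ref{lem:generic}(2) yields
\[
v_p(m(L/K))=r\mu_K\leq r\lambda_K+\frac{nr}{(p-1)e_K}\leq nr\Big(c_K+\frac2{(p-1)e_K}\Big).
\]
This is the first assertion of Theorem \ref{thm:abelian}.

\subsection{Highly ramified characters}
For a character $\chi$, let $F_\chi$ be the fixed field of its kernel, and put $e(\chi)=e_{F_\chi/K}$. Let $V_\chi\subseteq F_\chi$ be the component of $L$ on which $\Q_p[G]$ acts through $\chi\colon\Q_p[G]\to\Q_p(\chi)$. It is free of rank one over $K\otimes\Q_p(\chi)$, and so has dimension $r$ over $\Q_p(\chi)$. Let $\mathfrak N_\chi$ be the maximal order of $K\otimes\Q_p(\chi)$.

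\begin{proposition}\label{prop:deep}
For every $\eps>0$ there is a number $B$, depending only on $K$ and $\eps$, such that the following hold for $V=V_\chi$ whenever $e(\chi)\geq B$.
\begin{enumerate}
\item A uniformiser of $\Z_p[\chi]$ and the discriminant of $\mathfrak N_\chi$ over $\Z_p[\chi]$ have valuation at most $\eps$.
\item There is an $\mathfrak N_\chi$-lattice $W\subset V$ such that, for every real $s$, we have $\xi W\subseteq V_{\geq s}\subseteq\xi'W$ for some $\xi,\xi'\in\Q_p(\chi)$ with valuations in $[s-\eps,s+\eps]$.
\item $P_L\cap(R\otimes V)\subseteq R\otimes V_{\geq1/(p-1)-\eps}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $F=F_\chi$. In this proof, $o(1)$ refers to $e(\chi)\to\infty$ with $K$ and $\eps$ fixed.

(1) Let $\mathfrak N_j$ be the maximal order of $K\otimes\Q_p(\zeta_{p^j})$, and let $z_j$ generate its discriminant over $\Z_p[\zeta_{p^j}]$. By Lemma \ref{lem:ram}(1), applied over $\Q_p$, we can fix $j\geq1$ such that $z_j$ and $\zeta_{p^j}-1$ have valuation at most $\eps/6$. The prime-to-$p$ part of $e(\chi)$ divides $p^{f_K}-1$, so we may assume that $p^j$ divides $e(\chi)$. Then
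\[
\mathfrak N'=\mathfrak N_j\otimes_{\Z_p[\zeta_{p^j}]}\Z_p[\chi]
\]
is an order in $K\otimes\Q_p(\chi)$ with discriminant $z_j$. This proves (1), and shows that $z_j\mathfrak N_\chi\subseteq\mathfrak N'$.

(2) Let $C$ be the subgroup of order $p^j$ of the cyclic group $\Gal(F/K)$. Put $F_0=F^C$, $F'=F(\zeta_{p^j})$ and $F_0'=F_0(\zeta_{p^j})$. By Lemma \ref{lem:ram}(2), each of the $j$ steps of $F/F_0$ has different of valuation $1+o(1)$. By Lemma \ref{lem:ram}(1), $d_{F'/F}$ and $d_{F'_0/F_0}$ are $o(1)$. So for large $e(\chi)$ we have $F\cap F_0'=F_0$ and $\Gal(F'/F_0')=C$, and moreover $d_{F'/F_0'}=j+o(1)$.

For each character $\psi$ of $C$ choose a $\psi$-eigenvector $\theta_\psi\in F'$ with $0\leq v_p(\theta_\psi)<1/e_{F_0'}$. Let $Y=\bigoplus_\psi\OO_{F_0'}\theta_\psi\subseteq\OO_{F'}$. The trace of $\theta_\psi\theta_{\psi'}$ to $F_0'$ is $p^j\theta_\psi\theta_{\psi'}$ if $\psi\psi'=1$, and is zero otherwise. Hence the discriminants of $Y$ and of $\OO_{F'}$ both have valuation $jp^j+o(1)$. It follows that $a\OO_{F'}\subseteq Y$ for some $a\in\OO_{F_0'}$ with $v_p(a)=o(1)$.

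For $\xi\in K\otimes\Q_p(\chi)$, let $v_p(\xi)$ be the least valuation of a component of $\xi$. Suppose first that $\xi$ lies in $K\otimes\Q_p(\zeta_{p^j})$, which $\chi$ identifies with a direct factor of $K[C]$. Then $\xi$ acts $F_0'$-linearly on $F'$, and multiplies each $\theta_\psi$ by a scalar of valuation at least $v_p(\xi)$. So $v_p(\xi x)\geq v_p(\xi)-v_p(a)$ for all $x\in\OO_{F'}$. Any non-zero $x\in V$ can be scaled by an element of $F_0'$ so that $0\leq v_p(x)<1/e_{F'_0}$. For large $e(\chi)$ we therefore have
\[
v_p(\xi x)\geq v_p(\xi)+v_p(x)-\eps/6\qquad(x\in V).
\]
By the choice of $j$, an arbitrary $\xi\neq0$ lies in $\xi_0\mathfrak N'$ for some $\xi_0\in\Q_p(\zeta_{p^j})$ with $v_p(\xi_0)\geq v_p(\xi)-\eps/3$. Elements of $\Z_p[\chi]$ come from $\Z_p[G]$, so they do not decrease valuations. Hence
\begin{equation}\label{eq:mult}
v_p(\xi x)\geq v_p(\xi)+v_p(x)-\eps/2\qquad(\xi\in K\otimes\Q_p(\chi),\ x\in V).
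\end{equation}
Take $W=\mathfrak N_\chi V_{\geq0}$, and choose $\xi,\xi'\in\Q_p(\chi)$ with valuations in $[s+\eps/2,s+\eps]$ and $[s-\eps,s-\eps/2]$ respectively. By \eqref{eq:mult} we have $\xi W\subseteq V_{\geq s}$ and $\xi'^{-1}V_{\geq s}\subseteq V_{\geq0}\subseteq W$.

(3) Let $\sigma\in\Gal(F/K)$ have order $p$, and let $t$ be the largest lower jump of $F/K$. An element $x$ of $P_L\cap(R\otimes V)$ lies in $P_F$ by Proposition \ref{prop:log}(1). It is killed by $1+\sigma+\dots+\sigma^{p-1}$, because $\chi(\sigma)\neq1$. Since $P_F$ is free over $R[\langle\sigma\rangle]$, we get
\[
x\in(\sigma-1)P_F=\log\big((\sigma-1)U_F^1\big)\subseteq\log U_F^{t}\subseteq R\otimes F_{\geq s},
\]
where $s=\min_{i\geq0}(p^it/e_F-i)$. By Lemma \ref{lem:ram}(2), $s=1/(p-1)+o(1)$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:abelian}}
Fix $K$ and let $e_{L/K}\to\infty$. In view of \eqref{eq:compare}, it suffices to prove that
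\[
\text{(a)}\ \ \lambda(N)=\frac{nr}{p-1}+o(n),\qquad
\text{(b)}\ \ \sum_\chi\gamma_\chi=o(n),\qquad
\text{(c)}\ \ \mu_K=\lambda_K+o(n).
\]
Fix $\eps>0$, take $B$ as in Proposition \ref{prop:deep}, and call $\chi$ \emph{good} if $e(\chi)\geq B$. The other characters are trivial on the $B!$-th powers of the inertia group. Since the inertia group is a quotient of $\OO_K^\times$, these powers form a subgroup of bounded index in it. So all but $o(n)$ characters are good.

Let $I=p^a\mathfrak D_{L/\Q_p}^{-1}$, with $a\in\Z$ chosen so that $b=v_p(I)$ lies in $[1,2)$. Put $J=\OO_E\otimes I$ and $P=\OO_E\otimes_RP_L\supseteq J$. The form $p^{-a}\Tr_{L/\Q_p}(xy)$ identifies $N$ with $J^*$, and the elements of $E\otimes K$ are self-adjoint for it. Note also that for $\Z_p[\chi]$-lattices $X\subset V_\chi$ there is an isomorphism
\begin{equation}\label{eq:eigen}
(\OO_E\otimes X)^\chi=(\OO_E\otimes\Z_p[\chi])^\chi\otimes_{\Z_p[\chi]}X\cong\OO_E\otimes_{\Z_p[\chi]}X,
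\end{equation}
natural in $X$. For $X=(V_\chi)_{\geq b}$ the left-hand side is $J^\chi$.

(a) Applying Lemma \ref{lem:defect} to $J^*$ and $P^*$, and using Proposition \ref{prop:log}(2), we find
\[
\lambda(N)=\ell(P:J)-\sum_\chi\ell(P^\chi:J^\chi),\qquad\ell(P:J)=nr\Big(b-\frac1{e_L}\Big).
\]
Let $\chi$ be good. By Propositions \ref{prop:log}(2) and \ref{prop:deep}(3), $P^\chi$ lies between the lattices \eqref{eq:eigen} attached to $(V_\chi)_{\geq1/(p-1)}$ and to $(V_\chi)_{\geq1/(p-1)-\eps}$. Proposition \ref{prop:deep}(2) then gives
\[
\Big|\ell(P^\chi:J^\chi)-r\Big(b-\frac1{p-1}\Big)\Big|\leq3r\eps .
\]
If $\chi$ is not good, the ramification index of $F_\chi$ is bounded, and so are the denominators of the elements of $P_{F_\chi}$. Hence $\ell(P^\chi:J^\chi)$ is bounded in terms of $K$ and $B$. Altogether $|\lambda(N)-nr/(p-1)|\leq3nr\eps+o(n)$. As $\eps$ is arbitrary, (a) follows.

(b) Let $\chi$ be good, take $\xi,\xi'$ as in Proposition \ref{prop:deep}(2) for $s=b$, and let $z$ generate the discriminant of $\mathfrak N_\chi$. Then $(\xi/\xi')\mathfrak N_\chi$ preserves $(V_\chi)_{\geq b}$, and $z\mathfrak S\subseteq\OO_E\otimes_{\Z_p[\chi]}\mathfrak N_\chi$. By \eqref{eq:eigen}, the set $(z\xi/\xi')\mathfrak S$ preserves $J^\chi$, and hence also its dual $e_{\chi^{-1}}N$. Since $\widetilde N=\mathfrak SN$, we get $\gamma_{\chi^{-1}}\leq r\,v_p(z\xi/\xi')\leq3r\eps$. The remaining $o(n)$ terms are at most $r\,d_K$ each. This proves (b).

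(c) Let $M=\OO_E\otimes_{\OO_K}\OO_L$. Choose isomorphisms $e_\chi M\cong\OO_E$, and let $\phi_\chi\colon\OO_L\to\OO_E$ be the resulting projections. By Lemma \ref{lem:defect}, every normal basis generator $\alpha\in\OO_L$ satisfies
\[
\ell(\OO_L:\OO_K[G]\alpha)=\lambda_K+\sum_\chi v_p(\phi_\chi(\alpha)).
\]
Choose $\alpha$ at random with respect to Haar measure. Let $w_\chi$ be the valuation of a uniformiser of $\Z_p[\chi]$. The image of the additive map $\phi_\chi$ is a $\Z_p[\chi]$-module that contains a unit. So for $i\geq0$ the probability that $v_p(\phi_\chi(\alpha))>iw_\chi$ is at most $p^{-i-1}$, and the expectation of $v_p(\phi_\chi(\alpha))$ is at most $w_\chi/(p-1)$. Hence
\[
0\leq\mu_K-\lambda_K\leq\sum_\chi w_\chi\leq n\eps+o(n)
\]
by Proposition \ref{prop:deep}(1). This proves (c), and with it Theorem \ref{thm:abelian}.\qed

\section{Extensions of number fields}\label{sec:global}
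In this section only, $L/K$ is an extension of number fields. For each prime $\mathfrak p$ of $K$ choose a prime $\mathfrak P$ of $L$ above it, with decomposition group $D_{\mathfrak P}$. For every rational prime $p$ we have
\begin{equation}\label{eq:semilocal}
\Z_p\otimes_\Z\OO_L\cong\bigoplus_{\mathfrak p\mid p}\Ind_{D_{\mathfrak P}}^G\OO_{L_{\mathfrak P}} .
\end{equation}
Induction preserves freeness and multiplies $\ell$ by $[G:D_{\mathfrak P}]$.

\begin{proof}[Proof of Theorem \ref{thm:global}]
(1) For $p\notin S$ the module \eqref{eq:semilocal} is free by Noether's theorem. For $p\in S$, Theorem \ref{thm:main} provides a free submodule whose index has valuation less than
\[
\sum_{\mathfrak p\mid p}[G:D_{\mathfrak P}]\,\frac{3[L_{\mathfrak P}:\Q_p]}{p-1}=\frac{3[L:\Q]}{p-1}.
\]
The sublattice $X\subseteq\OO_L$ with these completions is locally free and has the required index. Given any prime $p$, we can approximate a $\Z_p[G]$-basis of $\Z_p\otimes_\Z X$ by elements of $X$. These generate a free submodule of $X$ of index prime to $p$. The claim about the greatest common divisor follows.

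(2) Put $M=R\otimes_\Z\OO_L$, where $R$ is attached to $L_{\mathfrak P}$ as in Section \ref{sec:general}. By Proposition \ref{prop:over} and \eqref{eq:semilocal}, $M$ is contained in a free $R[G]$-lattice $P$ of rank one with
\[
\ell(P:M)=[G:D_{\mathfrak P}]\,f_{L_{\mathfrak P}}\Big\lfloor\frac{e-1}{p-1}\Big\rfloor=\frac{[L:\Q]}e\Big\lfloor\frac{e-1}{p-1}\Big\rfloor .
\]
The dual $M^*$ is a right module over $\mathfrak A=R\otimes_\Z\mathfrak A_{L/\Q}$. It contains $P^*=\beta R[G]$ for some $\beta$, and hence it contains $\beta\mathfrak A$. Therefore
\[
v_p[\mathfrak A_{L/\Q}:\Z[G]]=\ell(\beta\mathfrak A:\beta R[G])\leq\ell(M^*:P^*)=\ell(P:M).
\]
If $L/\Q$ is abelian and $p$ is odd, then $e=p^ad$ with $d\mid p-1$, and the bound equals $[L:\Q](p^a-1)/(p^a(p-1))$. By \cite[Corollary 5.3]{DFL}, this is the $p$-adic valuation of the minimal index of a free $\Z[G]$-submodule of $\OO_L$. That index is $[\mathfrak A_{L/\Q}:\Z[G]]$, because $\OO_L$ is free over $\mathfrak A_{L/\Q}$ by Leopoldt's theorem \cite{Leopoldt}.
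\end{proof}

\begin{remark}
The same argument gives $v_p[\mathfrak A_{F/\Q_p}:\Z_p[\Gal(F/\Q_p)]]\leq f_F\lfloor(e_F-1)/(p-1)\rfloor$ for every Galois extension $F$ of $\Q_p$.
\end{remark}

\section{Arbitrary extensions of an arbitrary ground field}\label{sec:arbitrary}
We return to $p$-adic fields. For non-abelian $G$ we have no analogue of Lemma \ref{lem:defect} with which to separate the summands $M_\iota$ of $\widetilde N$. We use instead the following additive invariants.

\begin{definition}
Let $T$ and $M$ be $\OO_E[G]$-lattices of ranks $h\geq1$ and $k$, and let $P$ be a full free lattice in $EM$. We put
\[
\delta(T,M)=\ell(P:M)-\frac1h\,\ell\big((T\otimes_{\OO_E}P)^G:(T\otimes_{\OO_E}M)^G\big).
\]
\end{definition}

This does not depend on $P$, because a $G$-automorphism $\varphi$ of $EM$ acts on $(ET\otimes_EEM)^G\cong(EM)^h$ with determinant $(\det\varphi)^h$. It follows from the definition that $\delta(T,M)$ is additive in $M$, vanishes for free $M$, and is unchanged by extension of scalars. If $M=\OO_E\otimes_{\OO_K}M_0$, then $\delta(T,M)=\delta(T,M_0)$, where on the right $T$ is regarded as an $\OO_K[G]$-lattice. Finally,
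\begin{equation}\label{eq:monotone}
\delta(T,M)\leq\delta(T,M')+\ell(M':M)\qquad\text{if }M\subseteq M'.
\end{equation}

\subsection{Bounds for $\delta$}
The lower bound comes from the ring structure of $\OO_L$.

\begin{proposition}\label{prop:lower}
Every $\OO_K[G]$-lattice $T$ of rank $h\geq1$ satisfies $\delta(T,\OO_L)\geq-n/e_K$.
\end{proposition}
\begin{proof}
Put $d=d_{L/K}$, $D=T\otimes_{\OO_K}\OO_L$ and $D_0=D^G$. By Galois descent $KD=L\otimes_KKD_0$, so $D_0$ has $\OO_K$-rank $hn$. Let $P=\OO_K[G]\alpha$ for a normal basis generator $\alpha$. Then $(T\otimes_{\OO_K}P)^G$ is the image of $T$ under $\sum_gg(\alpha)g\in L[G]$, acting $L$-linearly on $KD\cong L[G]^h$. The determinant of this map is $\pm\det(g_1g_2\alpha)_{g_1,g_2}^h$, which has valuation $h(\frac12nd+\ell(\OO_L:P))$. It follows that
\begin{equation}\label{eq:v}
\delta(T,\OO_L)=\frac{nd}2-\frac1h\,\ell_L(D:\OO_LD_0).
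\end{equation}
(Up to normalisation, the last index is the $v$-function of \cite{WY}.)

Let $\omega_1,\dots,\omega_n$ be an $\OO_K$-basis of $\OO_L$, and make the matrix $(g\omega_i)_{g,i}$ upper triangular by row operations over $\OO_L$. This produces operators $\xi_1,\dots,\xi_n\in\sum_g\OO_Lg$ with $\xi_j(\omega_i)=0$ for $i<j$, such that the valuations of the elements $a_j=\xi_j(\omega_j)$ add up to $nd/2$. After multiplying each $\xi_j$ by an element of $\OO_L$ of valuation less than $1/e_K$, we may assume that $a_j\in K$ for all $j$ and that $\sum_jv_p(a_j)\leq n(d/2+1/e_K)$.

The $\xi_j$ preserve $D$, on which $G$ acts diagonally. So if $x=\sum_{i\leq j}\omega_ix_i$ lies in $D$, with all $x_i\in KD_0$, then $\xi_jx=a_jx_j$ lies in $D\cap KD_0=D_0$. Filter $KD$ by the subspaces $\sum_{i\leq j}\omega_iKD_0$. The $j$-th graded piece of $\OO_LD_0$ is $D_0$, and we have just shown that the $j$-th graded piece of $D$ lies in $a_j^{-1}D_0$. Hence
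\[
n\,\ell_L(D:\OO_LD_0)=\ell_K(D:\OO_LD_0)\leq hn\sum_jv_p(a_j)\leq hn^2\Big(\frac d2+\frac1{e_K}\Big).
\]
Substituting in \eqref{eq:v} gives the result.
\end{proof}

\begin{proposition}\label{prop:upper}
For every $T$ as above and every fractional ideal $I$ of $L$ we have $\delta(T,I)\leq nC_K$.
\end{proposition}
\begin{proof}
Let $E$ contain $R$ and the conjugates of $K$, and put $T_E=\OO_E\otimes_{\OO_K}T$. By Lemma \ref{lem:slots} and the last assertion of Proposition \ref{prop:over}, a copy of $\widetilde N$ lies in a free lattice $P$ with $\ell(P:\widetilde N)\leq nr\,c_K$. By additivity and \eqref{eq:monotone},
\[
\sum_\iota\delta(T_E,M_\iota)\leq nr\,c_K .
\]
Each term is at least $-n/e_K$, by Proposition \ref{prop:lower} applied to $T_E$ regarded as an $\OO_K[G]$-lattice through $\iota$. The term corresponding to the inclusion $K\subseteq E$ is $\delta(T,\OO_L)$, so
\[
\delta(T,\OO_L)\leq nr\,c_K+\frac{n(r-1)}{e_K}.
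\]
After multiplying $I$ by a power of $\pi_K$ we have $\pi_K\OO_L\subseteq I\subseteq\OO_L$. Then \eqref{eq:monotone} gives $\delta(T,I)\leq nr\,c_K+nr/e_K=nC_K$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:arbitrary}}
We need the following fact from invariant theory; see \cite{IQS} and the references there. Let $\mathcal B$ be a linear space of maps $V_1\to V_2$ between vector spaces of the same finite dimension over a field $\kappa$, and suppose that $\dim\mathcal B(U)\geq\dim U$ for every subspace $U\subseteq V_1$. Then, for some $k\geq1$, there is a $k\times k$ matrix with entries in $\mathcal B$ that defines an isomorphism $V_1^k\to V_2^k$.

The case of a finite field $\kappa$ follows from that of $\overline\kappa$. Indeed, the subspaces of $\overline\kappa\otimes_\kappa V_1$ maximising $\dim U-\dim\mathcal B(U)$ are closed under sums, so the largest of them is defined over $\kappa$, and the hypothesis persists over $\overline\kappa$. A matrix defined over an extension of degree $s$ then gives one of size $ks$ over $\kappa$.

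The passage from this fact to lattices follows an idea of Hirai \cite{Hirai}.

\begin{lemma}\label{lem:minmax}
Let $M$ be an $\OO_K[G]$-lattice of rank one. There are a lattice $T$ of rank one and an integer $k\geq1$ such that $\mu(M^k)\leq k\,\delta(T,M^*)$.
\end{lemma}
\begin{proof}
Put $\Lambda=\OO_K[G]$ and $\pi=\pi_K$, and identify $KM$ with $K[G]$. As $H$ runs over the full $\OO_K$-lattices in $K[G]$, the numbers $\ell(H:MH)$ form a discrete set. They are bounded above, since $MH\supseteq\alpha H$ for a fixed $\alpha\in M\cap K[G]^\times$. Choose $H$ attaining the maximum, and put $T=MH$.

Left multiplication by the elements of $M$ gives a space $\mathcal B$ of maps $H/\pi H\to T/\pi T$. If $\mathcal B$ sent a subspace $H'/\pi H$ into a subspace $T'/\pi T$ of smaller dimension, we would have $\ell(H':MH')\geq\ell(H':T')>\ell(H:T)$, contradicting maximality. By the fact above and Nakayama's lemma, there is a $k\times k$ matrix $\boldsymbol\alpha$ over $M$ with $\boldsymbol\alpha H^k=T^k$.

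Left multiplication by $\boldsymbol\alpha$ on columns therefore has determinant of valuation $k\,\ell(H:T)$. Since $K[G]$ is semisimple, right multiplication by $\boldsymbol\alpha$ on rows has the same determinant. So the rows of $\boldsymbol\alpha$ generate a free sublattice $X\subseteq M^k$ with
\[
\ell(M^k:X)=k\big(\ell(M:\Lambda)+\ell(H:T)\big).
\]
On the other hand, $(T\otimes_{\OO_K}M^*)^G=\Hom_\Lambda(M,T)$ is the lattice $H_1=\{y\in K[G]:My\subseteq T\}$, and likewise $(T\otimes_{\OO_K}\Lambda^*)^G=T$. Thus $\delta(T,M^*)=\ell(M:\Lambda)+\ell(H_1:T)$. As $H\subseteq H_1$, the lemma follows.
\end{proof}

We apply Lemma \ref{lem:minmax} to $M=\OO_L$, whose dual is the fractional ideal $\mathfrak D_{L/K}^{-1}$. By Proposition \ref{prop:upper}, for some $k$ there is a free $X\subseteq\OO_L^{\,k}$ with
\[
v_p[\OO_L^{\,k}:X]=r\,\ell(\OO_L^{\,k}:X)\leq k\,nr\,C_K .
\]
Since $\mathfrak A_{L/K}X\subseteq\OO_L^{\,k}$ and $[\mathfrak A_{L/K}X:X]=[\mathfrak A_{L/K}:\OO_K[G]]^k$, the bound for the associated order follows. If $\OO_L$ is free over $\mathfrak A_{L/K}$, then $m(L/K)=[\mathfrak A_{L/K}:\OO_K[G]]$. This completes the proof of Theorem \ref{thm:arbitrary}.\qed

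\end{document}
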